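\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\A{\mathcal A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Hausdorff dimensions of automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the possible values of
$$
\dim_H G=\lim_{n\to\infty}\frac{\log|G_n|}{\log|(\Aut X^*)_n|}
$$
when $G$ is the group generated by a finite invertible automaton over some finite alphabet $X$, and $G_n$ is the group it induces on words of length $n$. They are exactly the right-computable numbers of $[0,1)$. In particular, an automaton group can have an uncomputable Hausdorff dimension. The proof expresses the dimension through the density of the orbit of a regular language, and this density through a survival probability for a Markov chain on ideals of $\F_2[t,t^{-1}]$.
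\end{abstract}

\section{Introduction}

Let $X$ be an alphabet of $d\ge2$ letters and let $\Aut X^*$ be the automorphism group of the rooted tree $X^*$ of finite words. For a subgroup $G$, let $G_n$ be the permutation group induced by $G$ on $X^n$. By the work of Abercrombie \cite{Ab} and of Barnea and Shalev \cite{BS}, the closure of $G$ has Hausdorff dimension
\begin{equation}\label{dim}
\dim_H G=\liminf_{n\to\infty}\frac{\log|G_n|}{\log|(\Aut X^*)_n|}.
\end{equation}
Ab\'ert and Vir\'ag \cite{AV} showed that finitely generated groups of tree automorphisms can have any dimension in $[0,1]$, and Siegenthaler \cite{Si} gave explicit transcendental examples.

The section $g|_x$ of an automorphism $g$ at a letter $x$ is defined by $g(xv)=g(x)\,g|_x(v)$. A group is {\em self-similar} if it contains the sections of its elements. Grigorchuk \cite[Problem 7.1]{Gr} asked which numbers are dimensions of self-similar groups. For regular branch groups the dimension is given by a finite formula \cite{Ba,Su} and can be computed \cite{BN,FA2}. For closed self-similar groups, Fari\~na-Asategui \cite{FA} has proved that every number of $[0,1]$ occurs as a dimension relative to the group of $p$-adic automorphisms. The groups he uses for this are not topologically finitely generated, and he asks what happens under that assumption.

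Much less is known for finitely generated self-similar groups. The only value known to be excluded is $1$ \cite{FA}. The dimension can be irrational because of the logarithms in \eqref{dim}, see \cite{Su,FG}. However, put
$$
l_n=\log\frac{|G_{n+1}|}{|G_n|},\qquad S_G(x)=\sum_{n\ge1}(d\,l_{n-1}-l_n)\,x^n .
$$
For a self-similar group one has \cite[Theorem B and Proposition 1.2]{FA}
\begin{equation}\label{series}
\dim_HG\cdot\log d!=\log|G_1|-S_G(1/d).
\end{equation}
Fari\~na-Asategui and Garciarena observe that $S_G$ is a rational function in all the finitely generated examples which have been studied, and ask whether this is always so \cite[Question 1]{FG}.

Here we solve Grigorchuk's problem for the class of {\em automaton groups}. These are the groups generated by a finite subset of $\Aut X^*$ which contains the sections of its elements, that is, by all the states of a finite invertible automaton. A real number is {\em right-computable} if it is the limit of a computable non-increasing sequence of rational numbers. Our main result is the following.

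\begin{theorem}\label{main}
A real number $\alpha$ is the Hausdorff dimension of an automaton group if and only if $0\le\alpha<1$ and $\alpha$ is right-computable. Moreover, for every $\varepsilon>0$ there is one alphabet over which all the right-computable numbers of $[\varepsilon,1-\varepsilon]$ are attained.
\end{theorem}

\begin{corollary}\label{cor}
There is an automaton group $G$ whose Hausdorff dimension is not computable, and for this group $S_G$ is not a rational function. In particular, no algorithm approximates to a given precision the dimension of a given automaton group.
\end{corollary}

So the question of \cite{FG} has a negative answer for subgroups of $\Aut X^*$. Our alphabets are large and our groups are not level-transitive. We make no claim about groups of $m$-adic automorphisms, which are the main concern of \cite{FA,FG}.

Theorem \ref{main} is the analogue of the theorem of Hochman and Meyerovitch \cite{HM} on entropies of multidimensional shifts of finite type. Machines have been simulated in automaton groups by Gillibert \cite{Gi} and by Bartholdi and Mitrofanov \cite{BM}, who proved that the order problem is undecidable. For that purpose one follows suitably chosen elements. For the dimension we have to control all the elements of the group, at a typical vertex.

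The proof has two ingredients. Let $H$ be an automaton group over an alphabet $\Omega$ and let $L\subset\Omega^*$ be a regular language which contains the suffixes of its words. We call $(H,L)$ a {\em pair} over $\Omega$. The orbit $HL=\{h(v):h\in H,\ v\in L\}$ also contains the suffixes of its words, because $H$ is self-similar. Therefore the sequence
$$
\delta_n=\frac{|HL\cap\Omega^n|}{|\Omega|^n}
$$
is non-increasing. We denote its limit by $\delta(H,L)$.

\begin{theorem}\label{density}
For every $\varepsilon>0$ there is an alphabet $\Omega$ such that every right-computable number of $[\varepsilon,1-\varepsilon]$ is equal to $\delta(H,L)$ for some pair $(H,L)$ over $\Omega$.
\end{theorem}

\begin{theorem}\label{transfer}
Let $(H,L)$ be a pair over $\Omega$, let $\delta=\delta(H,L)$ and let $p\ge5$ be a prime. There is an automaton group $G$ over $d=|\Omega|(p+1)$ letters such that
$$
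\dim_HG=\frac{|\Omega|}{\log d!}\Big(\delta\log|\Alt(p+1)|+(1-\delta)\log|PSL_2(p)|\Big).
$$
\end{theorem}

Let us describe the idea behind Theorem \ref{density}. One coordinate of each letter is never changed by $H$ and is read as a command. Along a random word, the sections of the stabilizer form a group which, up to conjugacy, is described by a random ideal of $\F_2[t,t^{-1}]$. Certain blocks of commands, which spell correct computations of a machine, make the ideal vanish at the non-trivial $3^k$-th roots of unity. Such a block is extremely rare, but so are the blocks which undo its effect. We arrange that the two probabilities have a prescribed ratio, however large $k$ is. So a computation of any length can lower the density by a prescribed amount.

The plan of the paper is the following. In Section 2, we introduce elementary operations on subgroups, called gates. In Section 3, we assemble them into an automaton and compute the effect of a block of commands. Section 4 gives a formula for the density of the orbit. In Section 5, we choose the machine and prove Theorem \ref{density}. In Section 6, we prove Theorems \ref{transfer} and \ref{main} and Corollary \ref{cor}. Section 7 contains examples, and Section 8 some open problems.

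\section{Gates and signals}

\subsection{Gates}
Let $\A$ be a group and let $W$ be a finite set of {\em symbols}, one of which is called $0$. A {\em gate} on $W$ is an action of $\A$ on $W$ together with {\em sections} $g|_w\in\A$ such that
$$
(gh)|_w=g|_{h(w)}\,h|_w .
$$
In other words, it is a homomorphism $\A\to\A^W\rtimes\Sym(W)$, or a wreath recursion \cite{Ne}. On a free product, a gate can thus be prescribed separately on each factor. Two gates applied one after the other give a gate on the product of their sets of symbols, with $g|_{ww'}=(g|_w)|_{w'}$.

For a subgroup $P\le\A$ we put
$$
P_w=\{g|_w:\ g\in P,\ g(w)=w\}.
$$
This is a subgroup, it is increasing in $P$, and $P_{ww'}=(P_w)_{w'}$.

\begin{lemma}\label{markov}
If $w$ is uniformly distributed on $W$, the law of the conjugacy class of $P_w$ depends only on the conjugacy class of $P$. If $P$ is transitive on $W$, every $P_w$ is conjugate to $P_0$.
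\end{lemma}

\begin{proof}
Both facts follow from $(hPh^{-1})_{h(w)}=h|_w\,P_w\,(h|_w)^{-1}$.
\end{proof}

Hence a sequence of gates, with independent uniform symbols, defines a Markov chain on conjugacy classes of subgroups.

We say that a subgroup is {\em thin} for a gate if each of its elements $g$ acts trivially, with $g|_0=g$ and $g|_w=1$ for $w\ne0$. It is {\em transparent} if each of its elements acts trivially, with $g|_w=g$ for all $w$. An element $c$ acts as the {\em adding machine} on $W=\{0,\dots,n-1\}$ if $c(w)=w+1 \bmod n$, $c|_{n-1}=c$, and its other sections are trivial.

\begin{lemma}\label{schreier}
Let $P=\langle P',P''\rangle$, where $P'$ is transitive on $W$.\\
\indent {\rm (1)} If $P''$ is thin, then $P_0=\langle P'_0,P''\rangle$.\\
\indent {\rm (2)} If $P'=\langle c\rangle$ and $c$ acts as the adding machine, then $P_0$ is generated by $c$ and all the sections of the elements of $P''$.
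\end{lemma}

\begin{proof}
Choose $h_w\in P'$ with $h_w(0)=w$ and $h_0=1$. By Schreier's lemma, the stabilizer of $0$ in $P$ is generated by the elements $h_{g(w)}^{-1}gh_w$ with $g\in P'\cup P''$ and $w\in W$. Their sections at $0$ are
$$
(h_{g(w)}|_0)^{-1}\;g|_w\;h_w|_0 .
$$
Those with $g\in P'$ generate $P'_0$. In case (1), the others are equal to $g$ or to $1$, according as $w=0$ or not. In case (2), take $h_w=c^w$, so that $h_w|_0=1$.
\end{proof}

\subsection{Registers}
Let $R=\F_2[t,t^{-1}]$ and $z=1+t$. For $k\ge0$ put
$$
\Psi_k=1+t+\dots+t^{3^k-1}.
$$
Then $\Psi_k(1)=1$ and $\Psi_k$ divides $\Psi_{k+1}$. We shall use the following groups.

{\em The memory and the multipliers.} If $N$ is a submodule of $R$ or of $R^2$, let $[N]$ be the group of affine maps $x\mapsto t^nx+v$ with $n\in\Z$ and $v\in N$. The memory is the lamplighter group $\Lambda=[R]$. It is generated by $t:x\mapsto tx$ and $e:x\mapsto x+1$. The multipliers $M_1,M_2$ are two copies of $[R^2]$. Projection on the second coordinate defines homomorphisms $\pr:M_i\to\Lambda$.

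{\em The reader.} Identify $\F_3[[y]]$ with the boundary of the ternary tree. Let $D$ be the group of permutations of $\F_3[[y]]\times\F_2$ of the form
$$
(\xi,a)\mapsto(g(\xi),a+\phi(\xi)),
$$
where $g$ is an automorphism of the tree and $\phi$ has finite support. The sum of the values of $\phi$ is a homomorphism $\lambda:D\to\F_2$. We define a homomorphism $\iota:\Lambda\to D$ by
$$
\iota(t)(\xi,a)=((1+y)\xi,a),\qquad \iota(e)(\xi,a)=\big(\xi,\,a+\mathbf 1_{\{1,1+y\}}(\xi)\big).
$$
It is well defined, since the conjugates of $\iota(e)$ by powers of $\iota(t)$ are commuting involutions.

{\em The counters.} These are five copies $U_1,\dots,U_5$ of $\Z^2$.

Finally let $c$ have infinite order and let $s$ and $b$ have order two. From now on
$$
\A=\langle c\rangle*\langle s\rangle*\Lambda*M_1*M_2*D*U_1*\dots*U_5*\langle b\rangle,
\qquad A=\langle c\rangle*\langle s\rangle*\Lambda .
$$
The free factors of $\A$ are called {\em registers}. A {\em signal} is a subgroup generated by $c$, $s$ and one subgroup of each of the other registers. These subgroups are its {\em components}. For an ideal $I$ of $R$, we write
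$$
P(I)=\langle c,s,[I]\rangle .
$$
Thus $P(R)=A$.

\subsection{The eight kinds of gates}
In the first four kinds, the registers which are not mentioned are thin.

{\em Copy} along a homomorphism $\varphi$ from one register to another. Here $W=\{0,1\}$ and $c$ is the adding machine. An element $g$ of the source register acts trivially, with $g|_0=g$ and $g|_1=\varphi(g)$. We use only the following homomorphisms:
\begin{itemize}
\item[(a)] the map $\Lambda\to M_1$ induced by $f\mapsto(f,0)$;
\item[(b)] the two maps $\Lambda\to M_2$ which send $e$ to the identity and $t$ to $x\mapsto tx$, respectively to $x\mapsto tx+(1,0)$;
\item[(c)] the maps $\Lambda\to U_i$ which send $e$ to $(0,0)$ and $t$ to $(1,1)$;
\item[(d)] $\iota:\Lambda\to D$ and $\iota\circ\pr:M_2\to D$;
\item[(e)] the maps $g\mapsto e^{\lambda(g)}$ and $g\mapsto b^{\lambda(g)}$ on $D$;
\item[(f)] the maps $(x_1,x_2)\mapsto b^{x_1+x_2}$ on the $U_i$.
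\end{itemize}
A copy of type (f) is called a {\em check} of $U_i$.

{\em Read.} Here $W=\F_3$ and $c$ is the adding machine. Writing $\xi=w+y\xi'$, an element of $D$ permutes the values of $w$ and has a section in $D$, which acts on $(\xi',a)$.

{\em Digit} $r\in\F_2$ on $M_i$. Here $W=\F_2$. The map
$$
\Phi(w,(f,g))=(f,\ w+zg+rf)
$$
is a bijection from $\F_2\times R^2$ onto $R^2$. The action and the sections of $h\in M_i$ are defined by $h(\Phi(w,x))=\Phi(h(w),h|_w(x))$. This is a variant of the automaton presentation of the lamplighter group \cite{GZ}.

{\em Up} on $U_i$. Here $W=\{0,1,2\}$. The element $(x_1,x_2)$ adds $x_1$ modulo $3$ and has the section $(2\lfloor(w+x_1)/3\rfloor,x_2)$ at $w$.

{\em Down} on $U_i$. Here $W=\{0,1\}$. The element $(x_1,x_2)$ adds $x_1$ modulo $2$ and has the section $(\lfloor(w+x_1)/2\rfloor,x_2)$ at $w$. All the other registers are transparent.

{\em Switch.} Here $W=\{0,1\}$. The element $b$ exchanges $0$ and $1$, and the other registers act trivially. The elements $c,s$ are transparent and $\Lambda$ is thin. For $h\in M_1$ we put $h|_0=1$ and $h|_1=\pr(h)$. The remaining registers, including $\langle b\rangle$, have trivial sections.

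{\em Probe.} Here $W=R/(\Psi_1)=\F_4$. The group $M_1$ acts on $W$ by affine maps through the first coordinate, with trivial sections. All the other registers are transparent.

{\em Erase.} Here $W=\{0\}$, and the section map is the retraction $\A\to A$ which kills the other registers.

\begin{lemma}\label{finite}
There is a finite set $\mathcal S\subset\A$ which contains $c,s,e,t$ and is stable under the sections of all these gates. Every element of $\mathcal S$ lies in one register. The element $s$ always acts trivially, its sections are $s$ or $1$, and it is not a section of any other element of $\mathcal S$.
\end{lemma}

\begin{proof}
Take $1,c,s,b$ and the following elements. In $\Lambda$ and $M_i$, take the maps $x\mapsto t^nx+v$ with $n\in\{0,1\}$ and $v$ constant. In $U_i$, take the vectors with $x_1\in\{0,1,2\}$ and $x_2\in\{0,1\}$. In $D$, take the iterated sections of $\iota(1),\iota(e),\iota(t),\iota(et)$. These are finite in number, because the iterated sections of $\xi\mapsto(1+y)\xi$ are the three maps $\xi\mapsto(1+y)\xi+\mathrm{const}$, and the points $1$ and $1+y$ have only finitely many non-zero digits.

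For a digit gate, the section of $x\mapsto t^nx+(v_1,v_2)$ at $w$ is $x\mapsto t^nx+(v_1,nw)$. The remaining assertions are read from the definitions.
\end{proof}

Let $\lev(\ell)$ be the least integer $k\ge0$ such that $3^k\ge\ell$.

\begin{lemma}\label{effects}
Let $P$ be a signal. In cases {\rm (1)--(4)}, $P$ is transitive and $P_0$ is a signal, which differs from $P$ only as indicated.\\
\indent {\rm (1)} A copy along $\varphi$ adjoins to the target component the image of the source component.\\
\indent {\rm (2)} A read changes only the component in $D$. If this component is $\iota([I])$, then after $\ell$ reads it is contained in $\ker\lambda$ if and only if $I\subset(\Psi_{\lev(\ell)})$.\\
\indent {\rm (3)} Let $I=(f)$ with $f(1)=1$, and suppose that $g'=g+rz^n$ satisfies $g'(1)=1$. The digit $r$ changes the component $[I\cdot(z^n,g)]$ into $[I\cdot(z^{n+1},g')]$.\\
\indent {\rm (4)} If $3\nmid x_1$, an up changes the component $\Z(x_1,x_2)$ into $\Z(2x_1,3x_2)$.\\
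\indent {\rm (5)} Consider a down on a component $\Z(x_1,x_2)$, and any symbol $w$. If $x_1$ is even, $P_w$ is the signal in which this component is replaced by $\Z(x_1/2,x_2)$. If $x_1$ is odd, $P_w$ contains the signal in which it is replaced by $\Z(x_1,2x_2)$.
\end{lemma}

\begin{proof}
(1) This is Lemma \ref{schreier} (2).

(2) By the same lemma, after $\ell$ reads the component is generated by the sections at level $\ell$ of $\iota(t)$ and of the $\iota(f)$, where $f\in I$ is regarded as a translation. Those of $\iota(t)$ lie in $\ker\lambda$. Write $(1+t)f=\sum a_nt^n$. The value of $\lambda$ on the section of $\iota(f)$ at a residue class modulo $y^\ell$ is the sum of the $a_n$ for which $(1+y)^n$ is in this class. The order of $1+y$ modulo $y^\ell$ is $3^k$, where $k=\lev(\ell)$. So all these sums vanish if and only if $t^{3^k}-1$ divides $(1+t)f$, that is, $\Psi_k$ divides $f$.

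(3) The element $t$ fixes $0$ and has the section $t$ there. For $h\in R$, the translation by $hf\cdot(z^n,g)$ adds $h(1)f(1)g'(1)=h(1)$ to the symbol. So the component is transitive, and this translation fixes $0$ exactly when $h=zh'$ with $h'\in R$. Its section is then the translation by $h'f\cdot(z^{n+1},g')$. Apply Lemma \ref{schreier} (1).

(4) The component is transitive. The stabilizer of $0$ in it is generated by $(3x_1,3x_2)$, whose section is $(2x_1,3x_2)$. Apply Lemma \ref{schreier} (1).

(5) If $x_1$ is even, $P$ acts trivially and the assertion is clear. If $x_1$ is odd, $(2x_1,2x_2)$ fixes $w$ and has the section $(x_1,2x_2)$, while the other components are transparent.
\end{proof}

\section{Construction of the automaton}

\subsection{Machines}
By a {\em machine} we mean a finite directed graph, with an initial vertex and a terminal vertex, with the following data. The terminal vertex has no outgoing edge. Each other vertex has at most two, which have distinct labels in $\{0,1\}$. Each edge carries a positive fraction $\mu/\nu$ and a periodic set of integers, all divisible by $\nu$. Some edges are {\em marked}.

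A {\em run} is a path from the initial to the terminal vertex, with fractions $\mu_h/\nu_h$ ($0\le h<T$), such that the numbers
$$
n_0=1,\qquad n_{h+1}=\frac{\mu_h}{\nu_h}\,n_h
$$
have the property that $n_h$ lies in the periodic set of the $h$-th edge for each $h<T$. Its {\em output} $j$ is the number of its marked edges, counted with multiplicity. We consider only machines for which every run satisfies
\begin{equation}\label{tame}
n_T=3^k\ \text{ for some }k\ge1,\qquad \sum_{h=0}^T(n_h+1)\le2\cdot3^k .
\end{equation}
We call $k$ the {\em level} of the run. Fix such a machine until the end of Section 4.

\subsection{The controller}
The alphabet of {\em commands} is
$$
C=\{\#,0,1,\mathsf a,\mathsf p,\mathsf r,\mathsf x,\mathsf o\}.
$$
A {\em block} is a word $u\#$ in which $u$ does not contain $\#$. The controller is a deterministic finite automaton over $C$, each transition of which carries a list of gates. The command $\#$ always leads to a state $q_0$, no other command leads to $q_0$, and the list of gates of a $\#$ always ends with an erase. There is an idle state $q_*$. In this state the controller applies no gate until the next $\#$, and then only the erase.

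Starting from $q_0$, the controller treats three forms of blocks. As soon as a command reveals that the block has none of these forms, that command and the rest of the block are treated as in the idle state.

{\em Observing blocks} are those which begin with $\mathsf o$. On this command the controller applies the copy (a) and then the probe. After that it is idle.

{\em Resetting blocks} are the blocks $\mathsf x^n\#$ with $n\ge1$. The first command applies the copy along $\iota$. Every fourth $\mathsf x$ applies a read. The $\#$ applies the copy along $g\mapsto e^{\lambda(g)}$ before the erase. The {\em level} of this block is $\lev(\lfloor n/4\rfloor)$.

{\em Computing blocks} are the blocks
$$
\epsilon_0\mathsf a^{n_0}\ \epsilon_1\mathsf a^{n_1}\cdots\epsilon_{T-1}\mathsf a^{n_{T-1}}\ 0\,\mathsf a^{n_T}\ \ \mathsf p^N\ \ r_0\cdots r_{\ell-1}\ \ \mathsf r^{\ell'}\ \#
$$
satisfying the following conditions. The bits $\epsilon_h$ are the labels of a path from the initial to the terminal vertex. We have $n_0=1$ and all $n_h\ge1$. For $h<T$, the number $n_h$ lies in the periodic set of the $h$-th edge and $\mu_h$ divides $n_{h+1}$. Finally $N\ge0$, $\ell,\ell'\ge1$, the $r_i$ are bits and $r_0=1$. A finite automaton can verify these conditions. We call $\mathsf a^{n_h}$ the $h$-th row, we denote by $j$ the number of marked edges of the path, and we put
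$$
r=r_0+r_1z+\dots+r_{\ell-1}z^{\ell-1}.
$$

The first command of a computing block begins with the copies (a), (b) and (c). The counters then carry out the following {\em tests}. Each test is a series of ups, followed by a series of downs, followed by a check.
\begin{itemize}
\item For each $h<T$, the counter $U_1$ or $U_2$, according to the parity of $h$, goes up at every $\nu_h$-th letter of row $h$ and down at every $\mu_h$-th letter of row $h+1$. It is checked at the command which follows row $h+1$.
\item The counters $U_3$ and $U_4$ go up at each letter of row $T$. Then $U_3$ goes down at each $r_i$, and $U_4$ goes down at each $\mathsf r$.
\item The counter $U_5$ goes up at each command before $r_0$, except at the labels of marked edges. It goes down at each $r_i$ and at each $\mathsf r$.
\end{itemize}
Besides, the command $r_i$ applies the digit $r_i$ on $M_1$ and on $M_2$. The first $\mathsf r$ applies the copy along $\iota\circ\pr$, and then each $\mathsf r$, including the first, applies a read. The $\#$ applies, in this order, the checks of $U_3,U_4,U_5$, the copy along $g\mapsto b^{\lambda(g)}$, the switch and the erase.

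A test {\em succeeds} if it has as many ups as downs. All the tests succeed if and only if the $n_h$ are the numbers of a run and
\begin{equation}\label{tests}
\ell=\ell'=n_T,\qquad \sum_{h=0}^T(n_h+1)+N-j=\ell+\ell'.
\end{equation}
The block is {\em valid} if all the tests succeed and $\Psi_k$ divides $r$, where $k$ is the level of the run. Since $\deg r<3^k$, this forces $r=\Psi_k$. By \eqref{tame}, the value of $N$ given by \eqref{tests} is non-negative. Hence each run, of level $k$ and output $j$, has exactly one valid block $u\#$, and
\begin{equation}\label{length}
|u|=4\cdot3^k+j .
\end{equation}

\subsection{The group $H$}
No transition carries more than twelve gates. Let $\mathcal W$ be the product of twelve copies each of a set with two, with three and with four elements. On each transition, assign distinct coordinates of $\mathcal W$ to the gates other than the erase, and let $\A$ be transparent on the unused coordinates. Each transition then carries one gate on $\mathcal W$. The alphabet
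$$
\Omega_0=C\times\mathcal W
$$
does not depend on the machine.

For $a\in\A$ and a state $q$ of the controller, define $a_q\in\Aut\Omega_0^*$ by
$$
a_q\big((\sigma,w)v\big)=(\sigma,a(w))\ (a|_w)_{q'}(v).
$$
Here $\sigma\in C$ leads from $q$ to $q'$, and $a(w)$ and $a|_w$ refer to the gate of this transition. By Lemma \ref{finite}, the elements $a_q$ with $a\in\mathcal S$ generate an automaton group $H$. It never changes the commands.

\subsection{Effect of a block}
We shall meet only ideals $I=(f)$ where $f$ is a product of polynomials $\Psi_k$ with $k\ge1$. Let $m(I)$ be the largest index which occurs in this product, with $m(R)=0$. By looking at primitive $3^k$-th roots of unity, we see that
$$
I\subset(\Psi_k)\iff m(I)\ge k .
$$

\begin{proposition}\label{block}
Let the controller read a block from the state $q_0$, and let the symbols be independent and uniform. Then $P(I)$ is transformed, up to conjugacy, into\\
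\indent {\rm (1)} $P(R)$, if the block is resetting of level greater than $m(I)$;\\
\indent {\rm (2)} $P(\Psi_kI)$ or $P(I)$, each with probability $1/2$, if it is the valid block of a run of level $k$;\\
\indent {\rm (3)} $P(I)$, in all the other cases.
\end{proposition}

\begin{proof}
By Lemma \ref{markov}, we may take the symbol $0$ whenever the current group is transitive.

Suppose first that the block begins with $\mathsf o$. After the copy, all the sections of the signal for the probe lie in $P(I)$, and $P(I)$ is transparent. So we obtain $P(I)$.

If the block begins with $\mathsf x$, we apply Lemma \ref{effects} (1) and (2). The element $e$ is adjoined to $[I]$ exactly when the block is resetting and its level exceeds $m(I)$. Since $\langle e,[I]\rangle=\Lambda$, this gives (1) and (3) for these blocks.

It remains to follow the gates of a computing block, possibly interrupted. Let $P$ be the current group. Let $P^-$ be the signal which starts as $P(I)$ and is changed by each gate as described in Lemma \ref{effects}. The hypotheses of that lemma are always satisfied. Indeed, the counter components start as $\Z(1,1)$, so their first coordinates are always powers of $2$. The multiplier components start as $[I\cdot(1,0)]$ and $[R\cdot(1,0)]$, and $r_0=1$. After the last digit they are
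$$
[I\cdot(z^\ell,r)]\le M_1,\qquad [R\cdot(z^\ell,r)]\le M_2 .
$$
The component of $P^-$ in $\Lambda$ remains $[I]$.

Let $P^+$ be obtained from $P^-$ by replacing its components in $U_1,\dots,U_5$ and $\langle b\rangle$ by the whole registers. We claim that, until the switch or the erase,
\begin{equation}\label{squeeze}
P^-\le P\le P^+ .
\end{equation}
The left inclusion is preserved by Lemma \ref{effects}. It shows that $P$ is transitive at all the copies, reads, digits and ups, so that we take the symbol $0$ there. At these gates the right inclusion is preserved by Lemma \ref{schreier}, because the only copies starting from a counter or from $\langle b\rangle$ are the checks. At a down, all the sections of $P^+$ lie in $P^+$. This proves \eqref{squeeze}. By Lemma \ref{effects}, we even have $P=P^-$ as long as no down has met an odd first coordinate.

If the block is interrupted, the erase maps both $P^-$ and $P^+$ onto $P(I)$, and we get (3). Suppose now that it is a computing block.

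Consider a test which starts with a component $\Z(1,x)$, with $x$ odd, and has $n$ ups and $n'$ downs. The component then has a generator
$$
(2^{n-n'},x')\ \text{ if }n'\le n,\qquad (1,2^{n'-n}x')\ \text{ if }n'>n,
$$
with $x'$ odd. If $n=n'$, no down meets an odd first coordinate, the check adjoins nothing, and the counter is ready for its next test. If $n\ne n'$, the check adjoins $b$ to $P^-$. Consequently, if some test fails, then $b\in P^-$. If all the tests succeed, then $P=P^-$ and $\ell'=3^k$, and by Lemma \ref{effects} (2) the last copy adjoins $b$ if and only if $\Psi_k\nmid r$. So on arrival at the switch, $b\in P$ if the block is not valid, whereas $P=P^-$ and $b\notin P$ if it is valid.

In the first case $P$ is transitive for the switch. The group $P_0$ contains $P(I)$. All the sections of $P^+$ lie in $P(I)$, because $rI\subset I$. Thus $P_0=P(I)$, which is (3). In the second case $P$ acts trivially, $P_0=P(I)$ and $P_1=P(rI)=P(\Psi_kI)$, which is (2).
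\end{proof}

\section{Density of the orbit}

\subsection{The language $L$}
Say that a non-empty word over $\Omega_0$ is {\em accepted from} $q$ if the following holds when the controller starts in the state $q$: the last letter applies the probe, the section of $s$ on arrival at this probe is still $s$, and the symbol of this probe is $0$. Let $L$ consist of the empty word and of the words accepted from some state. This language is regular. A non-empty suffix of an accepted word is accepted from the state reached at its beginning. So $(H,L)$ is a pair.

Let $\mathbf u_1,\mathbf u_2,\dots$ be independent random blocks, each equal to $u\#$ with probability $8^{-|u|-1}$. Declare each of them {\em effective} with probability $1/2$, independently. Number the runs of the machine, and let $k_i$ and $j_i$ be the level and the output of the $i$-th run. Let $E_i$ be the event that the valid block of this run has an effective occurrence before the first resetting block of level greater than $k_i$. Put
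$$
\pi=\P(\text{no }E_i\text{ occurs}).
$$

\begin{proposition}\label{formula}
We have $\displaystyle\delta(H,L)=\frac{1+3\pi}{256}$.
\end{proposition}

\begin{proof}
Let $n\ge2$. Every word of $HL\cap\Omega_0^n$ ends with the commands $\#\mathsf o$. These two commands have probability $1/64$. Fix a command word of length $n$ which ends with them.

Let $F$ be the free group on the generators $a_q$ of $H$. After the first $\#$ the controller is in the state $q_0$, whatever its initial state, and the section of each generator is an element of $A$. So we can speak of the sections in $\A$ of the elements of $F$ at any later moment. Just after the first $\#$, the sections of the stabilizer form the whole group $A=P(R)$. Indeed, the generators $a_{q_*}$ with $a\in\{c,s,e,t\}$ fix the word read so far and have the sections $a$.

By Lemma \ref{markov} and Proposition \ref{block}, just before the last letter this group of sections is conjugate to $P(I)$ for a random ideal $I$. The integer $m(I)$ is obtained as follows. We start from $m=0$ and go through the blocks which follow the first $\#$. A resetting block of level greater than $m$ puts $m$ back to $0$. A valid block of level $k$ replaces $m$ by $\max(m,k)$ if it is effective, which has probability $1/2$. Nothing else changes $m$.

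We next recognize the words of $HL$. For the probe, let $\chi:\A\times\F_4\to\F_2$ be the map which satisfies
$$
\chi(gh,w)=\chi(g,h(w))+\chi(h,w)
$$
and vanishes on all the registers, except that $\chi(s,0)=1$. Let $v$ be a word with the given commands and with last probe symbol $w$. For $g\in F$, put $\chi(g,v)=\chi(g',w)$, where $g'$ is the section of $g$ on arrival at this probe. By Lemma \ref{finite}, $\chi(a_q,v)=1$ if and only if $a=s$ and $v$ is accepted from $q$. If the orbit of $v$ misses $L$, it follows that $\chi(\cdot,v)$ vanishes on $F$. If $g(v)$ is accepted from $q$, then $g^{-1}s_qg$ fixes $v$ and $\chi(g^{-1}s_qg,v)=1$. Hence $v\in HL$ if and only if $\chi(\cdot,v)$ is non-zero on the stabilizer of $v$.

Equivalently, $\chi(\cdot,w)$ is non-zero on the stabilizer of $w$ in the current group $P$ at the probe. The proportion of symbols $w$ with this property is unchanged when $P$ is conjugated. So we may suppose that $P$ is generated by $P(I)$ and $[I\cdot(1,0)]\le M_1$. By the argument just used, the property then means that $w$ is in the $P$-orbit of $0$. This orbit is $\F_4$ if $m(I)=0$, and $\{0\}$ otherwise. Therefore
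\begin{equation}\label{deltan}
\delta_n=\frac1{64}\Big(\frac14+\frac34\,\P\big(m(I)=0\big)\Big),
\end{equation}
where the first $n-2$ commands are now also random.

The final value of $m$ is $0$ if and only if every effective valid block is followed, later on, by a resetting block of greater level. Extend the commands to the left into an infinite independent sequence, and list the blocks backwards from the last $\#$. They have the law of $\mathbf u_1,\mathbf u_2,\dots$, and the number of those which we have used tends almost surely to infinity with $n$. So $\P(m(I)=0)$ tends to $\pi$.
\end{proof}

\subsection{Properties of $\pi$}
Let $\pi_i$ be the probability that none of $E_1,\dots,E_i$ occurs, with $\pi_0=1$. Put
$$
\eta_j=\tfrac72\cdot8^{3-j}.
$$

\begin{lemma}\label{pi}\ \\
\indent {\rm (1)} We have $\P(E_i)=\eta_{j_i}/(1+\eta_{j_i})$. In particular, $\pi_i>\pi_{i-1}-\eta_{j_i}$.\\
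\indent {\rm (2)} The number $\pi_i$ is rational and can be computed from the pairs $(k_1,j_1),\dots,(k_i,j_i)$.\\
\indent {\rm (3)} If there are infinitely many runs, $k_i\to\infty$ and $\pi>0$, then $j_i\to\infty$.
\end{lemma}

\begin{proof}
(1) The block $\mathsf x^n\#$ has level greater than $k$ if and only if $n\ge4\cdot3^k+4$. So resetting blocks of level greater than $k$ have total probability
$$
\rho_k=\tfrac17\cdot8^{-4\cdot3^k-4}.
$$
By \eqref{length}, an effective occurrence of the valid block of a run with level $k$ and output $j$ has probability
$$
\tfrac12\cdot8^{-4\cdot3^k-j-1}=\eta_j\,\rho_k .
$$
The event $E_i$ says that the second possibility comes before the first.

(2) Follow the largest level of a resetting block seen so far, starting from $0$. Stop with success when it exceeds $\max(k_1,\dots,k_i)$. Stop with failure when the valid block of one of the first $i$ runs occurs effectively and its level is at least the current one. This is a finite absorbing Markov chain with explicit rational transition probabilities, and $\pi_i$ is the probability of success.

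(3) Let $\mathcal E$ be an event depending only on the first $n$ blocks. The event $E_i$ differs from the same event for the sequence $\mathbf u_{n+1},\mathbf u_{n+2},\dots$ by a set of probability at most $n(1+\eta_0)\rho_{k_i}$, which tends to $0$. So
$$
\P(\mathcal E\cap E_i)-\P(\mathcal E)\P(E_i)\longrightarrow0 .
$$
By approximation, this holds for every event $\mathcal E$. Take for $\mathcal E$ the event that no $E_i$ occurs. We get $\pi\,\P(E_i)\to0$, and conclude by (1).
\end{proof}

\section{Proof of Theorem \ref{density}: choice of the machine}

\subsection{Machines which compute a given function}
Let $(\varphi_\theta)$ be a standard numbering of the partial computable functions. We use the coding of counters by exponents of primes, due to Minsky \cite{Mi}.

\begin{lemma}\label{machine}
From $\theta$ one can compute a machine $\mathcal M_\theta$ satisfying \eqref{tame}, whose runs correspond bijectively to the integers $i\ge1$ at which $\varphi_\theta$ is defined. The run corresponding to $i$ has output $\varphi_\theta(i)$ and a level $k_\theta(i)\ge i$. The function $(\theta,i)\mapsto k_\theta(i)$ is partial computable.
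\end{lemma}

\begin{proof}
From $\theta$ one can compute a counter program for $\varphi_\theta$, whose instructions either increase a counter, or test it for zero and decrease it if it is positive \cite{Mi}. Precede it by a loop which increases the input counter any number $i\ge1$ of times. This is the only non-deterministic part. Follow it by a loop which empties the output counter, the decrease being marked, and by loops which empty all the other counters.

Represent the counters by the exponents of distinct primes $p\ge5$. An increase becomes an edge with the fraction $p$. A test becomes two edges, one with the fraction $1/p$ allowed on the multiples of $p$, and one with the fraction $1$ allowed on the other integers. Now multiply all the fractions by $3^M$, where $3^M$ is at least four times the largest of these primes. This does not affect the tests.

In a run of length $T$ we have $T\ge i$, $n_T=3^{MT}$ and $n_{h+1}\ge4n_h$. So $\sum n_h\le\frac43n_T$ and $T+1\le\frac23n_T$, which gives \eqref{tame}. The level $MT$ is found by simulating the run.
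\end{proof}

\subsection{An interval of densities}

\begin{proposition}\label{interval}
Every right-computable number of the interval $J=(\frac1{256},\frac1{64})$ is the density $\delta(H,L)$ of a pair over $\Omega_0$.
\end{proposition}

\begin{proof}
By Proposition \ref{formula}, it suffices to find, for each right-computable $\gamma\in(0,1)$, a machine with $\pi=\gamma$. Let $1>\gamma_1\ge\gamma_2\ge\cdots$ be a computable sequence of rational numbers tending to $\gamma$.

Consider the following procedure, with inputs $\theta$ and $i\ge1$. Compute the pairs $(k_\theta(i'),\varphi_\theta(i'))$ for $1\le i'<i$. From them compute $\pi_{i-1}$ by Lemma \ref{pi} (2). Return the least $j\ge0$ such that
\begin{equation}\label{greedy}
\eta_j\le\pi_{i-1}-\gamma_i .
\end{equation}
By Kleene's recursion theorem \cite{Ro}, there is a $\theta$ such that $\varphi_\theta(i)$ is the result of this procedure on $(\theta,i)$ for every $i\ge1$. We take the machine $\mathcal M_\theta$.

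We show by induction that $j_i=\varphi_\theta(i)$ is defined and that $\pi_i>\gamma_i$. We have $\pi_{i-1}>\gamma_i$, because $\pi_0=1$ if $i=1$, and by the induction hypothesis otherwise. So \eqref{greedy} has a solution and the procedure stops. Then Lemma \ref{pi} (1) gives $\pi_i>\pi_{i-1}-\eta_{j_i}\ge\gamma_i$.

It follows that $\pi=\lim\pi_i\ge\gamma>0$. Since $k_\theta(i)\ge i$, Lemma \ref{pi} (3) shows that $j_i\to\infty$. By the minimality of $j_i$, for large $i$ we have
$$
\pi_{i-1}-\gamma_i<\eta_{j_i-1},
$$
and the right hand side tends to $0$. Hence $\pi=\gamma$.
\end{proof}

\subsection{End of the proof}
Given $\varepsilon>0$, choose an integer $N\ge100/\varepsilon$ and put $\Omega=\Omega_0\times\{1,\dots,N\}$. Let $\delta\in[\varepsilon,1-\varepsilon]$ be right-computable. The interval $100J$ has length greater than $1$ and is contained in $(0,2)$. So we can write
$$
N\delta=i+100\,\delta'
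$$
with an integer $0\le i\le N-100$ and a right-computable $\delta'\in J$. Let $(H,L)$ be a pair over $\Omega_0$ of density $\delta'$. Let $H$ act on $\Omega^*$ through the first coordinates.

Let $L'$ consist of the empty word, of the words whose last letter has second coordinate at most $i$, and of the words whose last letter has second coordinate in $(i,i+100]$ and whose first coordinates form a word of $L$. Then $(H,L')$ is a pair over $\Omega$, and its density is $(i+100\delta')/N=\delta$. This proves Theorem \ref{density}. \qed

\section{Proof of Theorem \ref{main}: computation of $\dim_HG$}

\subsection{Range of the dimension}
The necessity of the conditions in Theorem \ref{main} is essentially contained in \cite{FA}. We give the short proof.

\begin{proposition}\label{range}
If $G$ is an automaton group, then the lower limit in \eqref{dim} is a limit, and $\dim_HG$ is right-computable and less than $1$.
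\end{proposition}

\begin{proof}
We have $\log|(\Aut X^*)_n|=\frac{d^n-1}{d-1}\log d!$. Put
$$
\Delta_n=\log|(\Aut X^*)_n|-\log|G_n|\ge0 .
$$
By self-similarity, $|G_{n+1}|\le d!\,|G_n|^d$, that is, $\Delta_{n+1}\ge d\Delta_n$. Hence the limit exists and
$$
\dim_HG=1-\frac{d-1}{\log d!}\,\sup_n\frac{\Delta_n}{d^n}.
$$
This is right-computable, since $|G_n|$ can be computed from the automaton. If it were $1$, then $G_n=(\Aut X^*)_n$ for all $n$. Taking the signs of the permutations induced on the first $n$ levels, we would obtain a surjection of $G$ onto $(\Z/2\Z)^n$ for every $n$. This is impossible for a finitely generated group.
\end{proof}

\subsection{Construction of $G$}
We now prove Theorem \ref{transfer}. Let $Z$ be the projective line over $\F_p$ and let $K=PSL_2(p)$. This group is simple and $2$-transitive on $Z$, and it is contained in $\Alt(Z)$. Put $X=\Omega\times Z$, and let $H$ act on $X^*$ through the first coordinates.

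A {\em site} of depth $n\ge1$ is a sequence $(\omega_1,\dots,\omega_n;z_1,\dots,z_{n-1})$ with $\omega_i\in\Omega$ and $z_i\in Z$. We say that it lies over the word $\omega_1\cdots\omega_n$. There are $|\Omega|d^{n-1}$ sites of depth $n$. An automorphism of $X^*$ which fixes the first coordinates is determined by its {\em labels}: the label at a site of depth $n$ is the permutation applied there to $z_n$. Let $\mathcal N$ be the group of all such automorphisms whose labels lie in $\Alt(Z)$ at the sites over $HL$, and in $K$ at the other sites. It is normalized by $H$.

Let $G$ be generated by the states of $H$ and the following elements of $\mathcal N$.
\begin{itemize}
\item The elements $a$ of $B=K^\Omega$. They act on the first letter by $(\omega,z)\mapsto(\omega,a_\omega(z))$ and have trivial sections.
\item For $a\in B$, the element $\tilde a$ which fixes the first letter, has the section $\tilde a$ at all the letters $(\omega,0)$, the section $a$ at all the letters $(\omega,1)$, and trivial sections elsewhere.
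\item For $\sigma\in\Alt(Z)$ and $u\in\Omega^*$, the element $\sigma_u$ whose label is $\sigma$ at the sites over the words $v$ with $uv\in L$, and is trivial elsewhere.
\end{itemize}
The $\sigma_u$ lie in $\mathcal N$ because $L$ contains the suffixes of its words, and they are finite in number because $L$ is regular. The section of $\sigma_u$ at $(\omega,z)$ is $\sigma_{u\omega}$. So $G$ is an automaton group.

\subsection{Bounds for $|G_n|$}
Since $G\le\mathcal NH$, we have
\begin{equation}\label{upper}
\log|G_n|\le\log|\mathcal N_n|+O(|\Omega|^n).
\end{equation}

For the lower bound we use Lemma \ref{neumann} below: for each site and each $\kappa\in K$, the group $G$ contains the automorphism whose only non-trivial label is $\kappa$ at this site. Consider a site of depth $n$ over a word of $L$, and conjugate this automorphism by $\sigma_u$, with $u$ empty. The result acts on $X^n$ with the single label $\sigma\kappa\sigma^{-1}$, at the image of the site. Now $\sigma_u$ permutes the sites over a given word, and the conjugates of $K$ generate the simple group $\Alt(Z)$. So $G_n$ contains the copy of $\Alt(Z)$ at every site of depth $n$ over $L$. Conjugating by $H$, we get the same for the sites over $HL$.

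Thus the kernel of $G_n\to G_{n-1}$ contains the kernel of $\mathcal N_n\to\mathcal N_{n-1}$, for every $n$. It follows that
$$
\log|G_n|\ge\log|\mathcal N_n|=\sum_{i=1}^n|\Omega|\,d^{i-1}\Big(\delta_i\log|\Alt(Z)|+(1-\delta_i)\log|K|\Big).
$$
Divide this and \eqref{upper} by $\frac{d^n-1}{d-1}\log d!$. As $\delta_i\to\delta$ and $|\Omega|<d$, we obtain Theorem \ref{transfer}. \qed

\subsection{A lemma on commutators}
The following is the argument of P.~M.~Neumann \cite{Neu}, adapted to an intransitive action. For a word $v\in X^*$ and an automorphism $g$, let $v*g$ be the automorphism which acts as $g$ below $v$ and trivially elsewhere.

\begin{lemma}\label{neumann}
The group $\Gamma=\langle a,\tilde a:a\in B\rangle$ contains $v*B$ for every $v\in X^*$.
\end{lemma}

\begin{proof}
It suffices to show that $x*\Gamma\le\Gamma$ for every letter $x$. Fix $\omega\in\Omega$ and let $K_\omega$ be the corresponding factor of $B$. For $z\in\{2,3\}$, choose $\kappa\in K_\omega$ which fixes $0$ and sends $1$ to $z$. Then
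$$
\tilde a^{-1}\kappa\,\tilde a\,\kappa^{-1}=\big((\omega,1)*a^{-1}\big)\big((\omega,z)*a\big).
$$
The commutator of such an element with $z=2$ and another one with $z=3$ is $(\omega,1)*g$, where $g$ is an arbitrary commutator of $B$. As $B$ is perfect, $(\omega,1)*B\le\Gamma$. Conjugating by $K_\omega$, we get $x*B\le\Gamma$ for all $x$.

Consequently $\Gamma$ contains the product of the $(\omega,0)*\tilde a$ over all $\omega\in\Omega$. Repeat the argument with this product in place of $\tilde a$, and with $\kappa$ sending $0$ to $z$. Since $a\mapsto\tilde a$ is a homomorphism, we get $x*\tilde a\in\Gamma$ for all $x$ and $a$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{range}, and since the trivial group has dimension $0$, we need only prove the last assertion. Let $\Omega$ be the alphabet given by Theorem \ref{density} for $\varepsilon/2$. The dimension in Theorem \ref{transfer} has the form $\alpha_p+\beta_p\delta$, where $\alpha_p$ and $\beta_p>0$ are computable numbers which depend only on $|\Omega|$ and $p$. By Stirling's formula, $\alpha_p\to0$ and $\beta_p\to1$ as $p\to\infty$. Fix $p$ so large that
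$$
[\varepsilon,1-\varepsilon]\subset\alpha_p+\beta_p\,[\varepsilon/2,1-\varepsilon/2].
$$
If $\alpha\in[\varepsilon,1-\varepsilon]$ is right-computable, so is $\delta=(\alpha-\alpha_p)/\beta_p$. By Theorems \ref{density} and \ref{transfer}, $\alpha$ is the dimension of an automaton group over $|\Omega|(p+1)$ letters.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} to a right-computable number of $(0,1)$ which is not computable, for instance one from Example \ref{degrees}. The coefficients of $S_G$ lie in the field of computable real numbers. A power series over a subfield of $\mathbb R$ which is rational over $\mathbb R$ is rational over that subfield. If $S_G$ were rational, then, since the series converges at $1/d$, the number $S_G(1/d)$ would be computable. By \eqref{series}, so would be $\dim_HG$.
\end{proof}

\section{Examples}

The first example shows the mechanism in its simplest form: a drop of fixed size can be postponed as long as we like.

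\begin{example}
Take a machine with a single run, of level $k$ and output $j=4$.
\end{example}

Here $\eta_4=7/16$, so Lemma \ref{pi} gives $\pi=16/23$. The valid block does not fit into a word of length $4\cdot3^k$. By \eqref{deltan} and Proposition \ref{formula},
$$
\delta_n=\frac1{64}\quad(2\le n\le4\cdot3^k),\qquad \delta(H,L)=\frac{71}{5888}<\frac1{64}.
$$
Neither of the two values depends on $k$.

\begin{example}\label{degrees}
Let $E$ be a computably enumerable set of positive integers and let $\alpha=\frac12-\sum_{n\in E}4^{-n}$.
\end{example}

This number is right-computable, lies in $[\frac16,\frac12]$ and has the same Turing degree as $E$. So, over one fixed alphabet, the dimensions of automaton groups have all the computably enumerable degrees.

\begin{example}
Let $1-\alpha$ be the halting probability of a universal prefix-free machine.
\end{example}

Then $\alpha$ is right-computable and Martin-L\"of random. So the dimension of an automaton group can be an algorithmically random number.

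\section{Remarks and Problems}

{\em The two primes.} The memory is written and read at different places. A digit gate measures it at $t=1$, where all our ideals are the unit ideal. This is why the gate is transitive. The information is stored at the $3^k$-th roots of unity, where writing the same thing twice has no further effect. It can therefore remain unchanged for the very long time which separates two resetting blocks of high level.

\medskip
We leave the following questions open.

\medskip
{\em Level-transitive groups.} Our construction needs commands which the group does not change. Is the dimension of a level-transitive automaton group always computable? The same can be asked for automaton groups of $p$-adic automorphisms.

\medskip
{\em Small alphabets.} The alphabet in Theorem \ref{main} depends on $\varepsilon$, and we have not tried to make it small. What is the least $d$ for which an uncomputable dimension occurs? Is there one alphabet over which all the right-computable numbers of $[0,1)$ are attained?

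\end{document}
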